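# A Collapse Criterion and Gravitational-Wave Precursor for Rotating Supermassive Stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Supermassive stars that reach the relativistic radial instability are a leading route to direct-collapse black holes (DCBHs), and a possible source for the Laser Interferometer Space Antenna (LISA). Their nonlinear collapse and radiation have mostly been established one simulation at a time, for polytropes pushed out of equilibrium by an artificial pressure reduction.

We treat general entropy profiles and rotation laws at first post-Newtonian order. We show that a slightly perturbed unstable or marginally stable star cannot bounce in the post-Newtonian regime, even with shocks and without symmetry. For axisymmetric collapse we derive the precursor waveform in closed form, and show that the leading effect of the pressure reduction on its late part is exactly a time shift. We also construct exact initial data that need no trigger. Horizon formation and ringdown are not covered.

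## 1 Introduction

Space-based interferometers such as LISA [1] will extend gravitational-wave (GW) astronomy to black holes of $10^4$–$10^7M_\odot$. The seeds of these objects may form through the collapse of supermassive stars [2], and a rotating star radiates as it collapses. Predicting the signal requires knowing which stars collapse, and which features of a computed waveform depend on how the computation was started.

The onset of the instability is well understood from linear theory and homologous energy arguments [3–7]. Knowledge of the nonlinear stage is mainly numerical. Simulations have followed uniformly rotating [8, 9] and differentially rotating [10, 11] polytropes, and more recently supermassive and very massive stellar cores with better microphysics [12, 13]. Ref. [14] computes odd-parity waves as perturbations of a numerical spherical collapse. Analytic waveforms have used simplified bodies, such as a freely falling spheroid [15].

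Kelly et al. [16] propose a pipeline from cosmological simulations, through the stellar code `MESA`, to numerical relativity (NR). They demonstrate its last stage by collapsing one uniformly rotating polytrope. Across three pressure reductions they find that the waveform changes mainly through its onset time, as was also seen in [9]. For neutron stars, by contrast, the emitted energy does depend on the reduction [17]. Kelly et al. leave open the treatment of non-barotropic matter, shellular rotation, the trigger and the hand-off time.

In this paper we derive these behaviors, for the post-Newtonian (PN) stage, for a whole class of stars. Our main results are a nonlinear collapse criterion valid for any rotation law (Section 2.3), and the waveform (16) with its dependence on the trigger (18). To our knowledge both are new. The homologous energy function that enters them is classical [4, 5, 18], and our virial argument is modelled on Glassey's for the nonlinear Schrödinger equation [19].

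## 2 A Post-Newtonian Approach to DCBH Formation

We proceed in three steps:

1. combine the energy and the virial so that the velocity field drops out;
2. bound what remains over all configurations the star can reach;
3. solve for the motion when it is axisymmetric.

### 2.1 Stellar Models

We set $G=c=1$. The fluid has rest-mass density $\rho$, pressure $P$, and specific internal energy $u$, enthalpy $h$ and entropy $\sigma$. Define $w\equiv3P/\rho-u$, so that $du/d\ln\rho=(u+w)/3$ along an adiabat. We allow two equations of state (EOS):

- a $\Gamma$-law with $\Gamma$ equal to or slightly above $4/3$, where $w=(3\Gamma-4)u$;
- radiation plus an ideal monatomic gas of uniform composition, where $w$ is the gas energy.

In both cases $w\ge0$, and $\partial_\sigma(u-w)$ is positive and increases with $\rho$. Also, $(u-w)\rho^{-1/3}$ does not decrease under adiabatic compression. For the mixture this follows from $u-w\propto\rho^{1/3}\sigma_r^{4/3}$. Here the radiation entropy $\sigma_r$ obeys $\sigma_r+\frac12\ln\sigma_r=\sigma+\frac12\ln\rho+\text{const}$, and so is an increasing convex function of the right-hand side.

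Let $dm$ be the rest-mass element and $M$ the total rest mass. Define
$$I=\int|\mathbf x|^2dm\equiv M\ell^2,\qquad \varepsilon\equiv M/\ell .$$
A subscript 0 marks initial values. We call the flow *post-Newtonian* while $u$, $v^2$ and the Newtonian potential $\Phi>0$ are at most $\Lambda\varepsilon$, for an arbitrary fixed $\Lambda$. As usual in PN work, we assume that the flow exists and that remainders have their nominal size, with constants depending on $\Lambda$.

The initial star is a rotating equilibrium with $\varepsilon_0\ll1$. Both $w/u$ and the ratio of rotational to internal energy are $O(\varepsilon_0)$, which allows a spin $\chi=J/M^2$ of order unity. The star differs by a relative displacement $O(\varepsilon_0)$ from a spherical Newtonian equilibrium, the *reference star*, with profiles $\bar r(m)$, $\bar\rho(m)$ and $\bar P=K(m)\bar\rho^{4/3}$. We assume that $\sigma(m)$ and $K(m)$ do not decrease outward. The rotation may be uniform, cylindrical, shellular, or any other law compatible with such an equilibrium.

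The trigger lowers $P$ and $u$ by a uniform fraction $\delta$.

### 2.2 Energy and Virial

With maximal slicing, the spatial metric at this order is $\psi^4\delta_{ij}$. Let $\alpha$ be the lapse and $W$ the Lorentz factor, and set
$$N=\alpha\psi,\qquad \mathcal E=\rho hW^2-P,\qquad S=\rho hW^2v^2+3P .$$
Then $dm=\rho_*d^3x$ with $\rho_*=\psi^6\rho W$. The specific momentum $p_i$ is $h$ times the covariant four-velocity. With $\Phi$, $u$ and $w$ computed from $\rho_*$, define
$$T=\tfrac12\!\int\! v^2dm,\quad U=\!\int\! u\,dm,\quad C=\!\int\! w\,dm,$$
$$V_N=U-\tfrac12\!\int\!\Phi\,dm,\qquad B=\!\int\!\left(2u\Phi-\tfrac12\Phi^2\right)dm .$$

We drop terms of size $\mathcal R=O(\varepsilon T+\varepsilon C+\varepsilon^3M)$ from integrated quantities. These include the contributions of the shift and the extrinsic curvature. The field equations are then
$$\nabla^2\psi=-2\pi\psi^5\mathcal E,\qquad \nabla^2N=2\pi N\psi^4(\mathcal E+2S). \tag{1}$$

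Let $\mathcal G=\int x^ip_i\,dm$. We multiply the conservative momentum equation, which holds across shocks, by $x^i$ and integrate:
$$\dot{\mathcal G}=\int\psi^6\left[\alpha S-\mathcal E\,\mathbf x\!\cdot\!\nabla\alpha+2\alpha S\,\mathbf x\!\cdot\!\nabla\ln\psi\right]d^3x .$$
By (1), the last two terms of the integrand equal $(\nabla^2\psi\;\mathbf x\!\cdot\!\nabla N+\nabla^2N\;\mathbf x\!\cdot\!\nabla\psi)/2\pi$. Integration by parts turns their integral into $\int\nabla\psi\!\cdot\!\nabla N\,d^3x/2\pi=\int(N-1)\psi^5\mathcal E\,d^3x$. Hence
$$\dot{\mathcal G}=\int\alpha\psi^6(\mathcal E+S)\,d^3x-\int\psi^5\mathcal E\,d^3x\equiv M_K-M_{\rm ADM}. \tag{2}$$
For a stationary star this is the familiar equality of the Komar and ADM masses.

Let $\Phi_2$ be the Newtonian potential of $\rho_*(u-\Phi/2)$, so that $\int\Phi_2\,dm=\int(u\Phi-\Phi^2/2)\,dm$. Iterating (1) gives $\psi=1+(\Phi+\Phi_2)/2$ and $N=1-(\Phi+3\Phi_2)/2$. The internal energy at the true density is $u(1-\Phi)$. Therefore
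$$M_{\rm ADM}=\int\left(1-\tfrac12\Phi-\tfrac12\Phi_2+\tfrac14\Phi^2\right)\left(1+u-u\Phi+\tfrac12v^2\right)dm=M+T+V_N-B,$$
$$M_K=\int\left(1-\Phi-2\Phi_2+\tfrac12\Phi^2\right)\left(1+2u-2u\Phi+w+\tfrac32v^2\right)dm=M+3T+C+2V_N-3B .$$
The conserved energy $E=M_{\rm ADM}-M$ and the virial thus obey
$$E=T+C+A-B+\mathcal R,\qquad \dot{\mathcal G}=2E-A+\mathcal R, \tag{3}$$
where
$$A\equiv V_N-C=\int\left(u-w-\tfrac12\Phi\right)dm .$$

The second relation in (3) contains neither $T$ nor $B$. Once $E$ is fixed, rotation, pulsation and turbulence can act on $\dot{\mathcal G}$ only through the density and entropy.

### 2.3 Collapse Without Symmetry

Define
$$b=B_0-T_0,\qquad \gamma=\frac{C_0}{2b},\qquad \Delta=\frac{\delta\,U_0}{b}. \tag{4}$$
We take $b$ positive and of order $\varepsilon_0^2M$, and hold $\gamma$ and $\Delta$ fixed as $\varepsilon_0\to0$.

Equilibrium, $\dot{\mathcal G}=0$, requires $V_N=2b-C_0$. The trigger subtracts $\delta U_0$. Now compress the star adiabatically by $\mathbf x\to\mathbf x/s$, keeping each element's angular momentum. To first order $U\to s(U+C\ln s)$, while $C$ and $\Phi$ scale as $s$, and $T$ and $B$ scale as $s^2$. The energy and $A$ along this family are
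$$V(s)=b\left[(2-2\gamma-\Delta)s+2\gamma s\ln s-s^2\right],\qquad A(s)=bs\left[2-4\gamma-\Delta+2\gamma\ln s\right], \tag{5}$$
and $E=V(1)$. Since $V''(1)=2b(\gamma-1)$, the classical condition for instability or marginal stability is $\gamma\le1$.

Set $2\eta=\min_{s\ge1}A(s)-2E$. If $\Delta\le2-2\gamma$, the minimum is at $s=1$ and $\eta=b\Delta/2$. Otherwise it is at $\ln s=\nu\equiv(\Delta-2+2\gamma)/2\gamma$, and
$$\eta=b\left[1-\gamma+\gamma(1+2\nu-e^\nu)\right].$$
For $\Delta<2$ we have $0<\nu<1$, so $e^\nu<1+2\nu$. Thus $\eta>0$ whenever $\gamma\le1$ and $0<\Delta<2$.

**Collapse criterion.** *Let $0\le\gamma\le1$ and $0<\Delta<2$, and let $\varepsilon_0$ be small enough. Consider any subsequent flow, of any symmetry, that conserves energy and lowers no element's entropy. Unless it first ceases to be post-Newtonian, it contracts to $\ell\le k_*M$ within a time $\frac52(I_0/\eta)^{1/2}$. The constant $k_*$ is independent of the initial radius.*

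We first show that every accessible configuration with $\ell\le[1+o(1)]\ell_0$ obeys
$$A\ge\min_{s\ge1}A(s)-o(b). \tag{6}$$
None of the following operations raises $A$ or $I$:

- Return each entropy to its value just after the trigger.
- Replace the density by its spherical decreasing rearrangement. By the Riesz inequality [20], this does not lower $\int\Phi\,dm$.
- Assign the lowest entropies to the highest densities. This uses the growth of $\partial_\sigma(u-w)$ with $\rho$.

It therefore suffices to treat spherical configurations $r(m)$ with the shells in their original order.

Write $A=V_*+V_1$, where $V_*=\int(3K\rho_*^{1/3}-\Phi/2)\,dm$. Put $\lambda=\bar r/r$ and $\zeta=d\ln r/d\ln\bar r$, so that $\rho_*=\bar\rho\lambda^3/\zeta$. Hydrostatic balance of the reference star gives
$$\frac{d}{dm}\frac{4\pi\bar r^4\bar P}{r}=\frac{\bar P}{\bar\rho}\lambda(4-\zeta)-\frac mr .$$
The left side integrates to zero, and $\frac12\int\Phi\,dm=\int(m/r)\,dm$. Therefore
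$$V_*=\int\frac{\bar P}{\bar\rho}\,\lambda\left(3\zeta^{-1/3}+\zeta-4\right)dm\ \ge0, \tag{7}$$
by the inequality of arithmetic and geometric means.

The EOS properties give $V_1\ge-O(\varepsilon_0)U$, where $U\gtrsim U_0$ because $\ell\lesssim\ell_0$. So (6) can fail only if $V_*=O(\varepsilon_0)U$. The bracket in (7) is at least a constant times $\min(|\zeta-1|,|\zeta-1|^2)$, and $d\lambda/d\ln\bar r=\lambda(1-\zeta)$. Hence $\zeta\to1$ and $\lambda/s\to1$ for some constant $s$, except on a vanishing fraction of the mass. That fraction cannot dominate $U$, since its self-gravity is negligible compared with its internal energy.

The bound on $\ell$ gives $s\ge1-o(1)$. Dropping $V_*$ and evaluating $V_1$ on this dilation gives $A\ge A(s)-o(b)$ for bounded $s$. For large $s$, the ratio $A(s)/bs$ is positive and bounded away from zero because $\Delta<2$. This establishes (6).

The first relation in (3) now gives $T+C=O(\varepsilon^2M)$, so $\mathcal R=O(\varepsilon^3M)$. Also $\dot I-2\mathcal G=O(\varepsilon\sqrt{IT})$. For some constant $k$, therefore,
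$$\dot{\mathcal G}\le-\tfrac32\eta+kM^4/\ell^3,\qquad|\dot I-2\mathcal G|\le kM^3/\ell. \tag{8}$$

While $\ell\ge\ell_0/2$, (8) gives $\dot{\mathcal G}\le-\eta$. Since $\mathcal G(0)=0$,
$$I\le I_0-\eta t^2+2kM^3t/\ell_0 .$$
Thus $I$ never exceeds $I_0[1+O(\varepsilon_0^2)]$, so (6) remains applicable. The star reaches $\ell_0/2$ at a time $t_1\le(I_0/\eta)^{1/2}$. Because $|\mathcal G|$ increases up to then, $\frac34I_0\le2|\mathcal G(t_1)|t_1+O(\varepsilon_0I_0)$. It follows that
$$\mathcal G(t_1)\le-g,\qquad g\equiv\tfrac13(\eta I_0)^{1/2}.$$
Note that $g/M^2$ is of order unity, independently of $\ell_0$.

After $t_1$, as long as $\mathcal G\le-g/2$ and $\ell\ge2kM^3/g$, we have $\dot I\le-g/2$. Then $dt\le4M\ell\,|d\ell|/g$, and (8) integrates to
$$\mathcal G\le-g+\frac{4kM^5}{g\ell}.$$
So $\mathcal G\le-g/2$ persists until $\ell$ falls to
$$k_*M\equiv\max\left(2kM^3/g,\ 8kM^5/g^2\right).$$
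This second stage lasts at most $I_0/2g=\frac32(I_0/\eta)^{1/2}$, which completes the derivation.

Rotation enters the criterion only through $T_0$. No later redistribution of angular momentum, shock heating or non-axisymmetric instability can halt the collapse in this regime.

### 2.4 Axisymmetric Motion

We now specialize to adiabatic flow with axial and equatorial symmetry, and allow any $\Delta\ge0$. Label each element by its position $\mathbf y$ in the reference star. Its specific angular momentum $j(\mathbf y)$ is conserved. The energy $E$ is the Hamiltonian for $(\mathbf x,\mathbf p)$ [21], so the meridional motion has the potential
$$V_N-B+\int\frac{j^2}{2\varpi^2}\,dm ,$$
where $\varpi$ is the cylindrical radius. This is $V_*$ plus terms of relative order $\varepsilon_0$. In this subsection we count orders in units of the stellar mass, radius and dynamical time.

Write $\mathbf x=a(t)\mathbf y+\boldsymbol\xi$, with $\boldsymbol\xi=O(\varepsilon_0)$ orthogonal to $\mathbf y$ in the product $\langle\mathbf f,\mathbf g\rangle=\int\mathbf f\!\cdot\!\mathbf g\,dm$. The functional $V_*$ is homogeneous of degree $-1$ and stationary at every $a\mathbf y$. This is the scaling that underlies homologous collapse [22]. Its Hessian at $a\mathbf y$ is therefore $a^{-3}L$, for a fixed symmetric operator $L$ that commutes with rotations and satisfies $L\mathbf y=0$. The rearrangement argument and (7) give $L\ge0$.

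At first order,
$$\ddot a\,\mathbf y+\ddot{\boldsymbol\xi}=a^{-3}(\mathbf F-L\boldsymbol\xi)+f(|\mathbf y|,a)\,\mathbf y. \tag{9}$$
Here $\mathbf F=(j^2/\varpi^3)\,\mathbf e_\varpi$ is evaluated at $\mathbf y$. The function $f$ collects the EOS, trigger and PN forces, all of which are spherical.

The component of (9) along $\mathbf y$ is $I_0\ddot a=-dV/da$, with $V$ from (5) and $s=1/a$. Let $t_0=(I_0/2b)^{1/2}$, and let a prime on $a$ denote $t_0\,d/dt$. Then
$$a'^2=(s-1)^2-2\gamma(s\ln s-s+1)+\Delta(s-1), \tag{10}$$
$$a''=-s^2\left(s-1-\gamma\ln s+\Delta/2\right). \tag{11}$$
For $\gamma>1$ and small $\Delta$, (10) has a turning point at $s-1\simeq\Delta/(\gamma-1)$. The condition $\gamma\le1$ in the collapse criterion is therefore sharp.

Let $\Pi$ remove the spherically symmetric part of a vector field. Equation (9) gives
$$\Pi\ddot{\boldsymbol\xi}=a^{-3}\left(\Pi\mathbf F-L\,\Pi\boldsymbol\xi\right).$$
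The bracket vanishes initially, because the star starts in equilibrium. The solution is therefore
$$\Pi\boldsymbol\xi(t)=\Pi\boldsymbol\xi(0) \tag{12}$$
for every $a(t)$ and every rotation law. The rotational displacement stays frozen while the star shrinks, because the centrifugal and restoring forces both scale as $a^{-3}$.

The mass quadrupole is $Q=\int q\,dm$ with $q=z^2-\varpi^2/2$. It vanishes on the reference star, so at first order $Q=a\langle\nabla q,\Pi\boldsymbol\xi\rangle$, that is,
$$Q(t)=Q_0\,a(t). \tag{13}$$
Contraction at fixed shape would instead give $Q\propto a^2$.

Second-order terms do not accumulate enough to change this. They drive a displacement $\boldsymbol\xi_2$ with a force $O(\varepsilon_0^2)$ for a time $t_0=O(\varepsilon_0^{-1/2})$. The norm $n^2=\langle\dot{\boldsymbol\xi}_2,\dot{\boldsymbol\xi}_2\rangle+a^{-3}\langle\boldsymbol\xi_2,L\boldsymbol\xi_2\rangle$ obeys $\dot n\le\frac32|\dot a/a|\,n+O(\varepsilon_0^2)$, so $n=O(\varepsilon_0^{3/2})$ at fixed $a$. Write $\nabla q=L\boldsymbol\xi_T$, where $\boldsymbol\xi_T$ is the static tidal displacement. The Cauchy–Schwarz inequality then gives $\langle\nabla q,\boldsymbol\xi_2\rangle=O(n)$. The relative error of (13) is thus at most $O(\varepsilon_0^{1/2})$.

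### 2.5 Limitations of the Post-Newtonian Evolution

We omit nuclear burning, pair creation, and radiative and neutrino losses. We have not evaluated $k_*$, and the criterion does not prove that a horizon forms. It permits an earlier exit from the PN regime, for example through a core whose potential exceeds $\Lambda M/\ell$.

Section 2.4 holds for $\varepsilon_0\to0$ at fixed $a$. Statements below about small $a$ refer to taking the limits in that order.

## 3 Linking Up with Numerical Relativity

With $\Delta=0$ and $\gamma\le1$, (10) has a solution that leaves equilibrium in the infinite past. An NR run can start anywhere on this orbit, with no trigger.

Choose $a<1$ and place each element at $a\mathbf y+\boldsymbol\xi$. The non-spherical part of $\boldsymbol\xi$ is given by (12). Its spherical part solves (9) with $\ddot{\boldsymbol\xi}$ dropped, which is possible because (11) removes the component along $\mathbf y$. Give each element its original entropy and the momentum $\mathbf p=\dot a\,\mathbf y+(j/\varpi)\mathbf e_\varphi$. To the order considered, different hand-off times then differ only by a time translation.

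These fields can be made to satisfy the full constraints. The same is true of an already infalling profile taken directly from a stellar code.

**Initial data.** *Let $\rho_*\ge0$, $\sigma$ and $p_i$ be bounded, with $\rho_*$ of compact support. Take any smooth EOS with $P,u\ge0$ and sound speed between 0 and 1. Let $\hat A^{ij}$ be the decaying, trace-free, longitudinal solution of $\partial_j\hat A^{ij}=8\pi\rho_*p_i$. Then there is exactly one positive $\psi$, tending to 1 at infinity, for which the metric $\psi^4\delta_{ij}$ and extrinsic curvature $\psi^{-10}\hat A^{ij}$ satisfy the Einstein constraints.*

The momentum constraint holds by construction. The Hamiltonian constraint is
$$-\nabla^2\psi=H(\mathbf x,\psi)\equiv2\pi\psi^5\mathcal E+\tfrac18\psi^{-7}\hat A_{ij}\hat A^{ij}. \tag{14}$$
Put $D=\rho W=\rho_*\psi^{-6}$ and $\hat p=hWv=|\mathbf p|\psi^{-2}$. The density solves $\rho^2+\hat p^2(\rho/h)^2=D^2$. Its root is unique, since causality makes $\rho/h$ nondecreasing in $\rho$.

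Differentiating $\mathcal E=D(h^2+\hat p^2)^{1/2}-P$ at fixed entropy, where $dP=\rho\,dh$, gives $d\mathcal E=hW\,dD+Dv\,d\hat p$. Hence
$$\partial_\psi(\psi^5\mathcal E)=-\psi^4\left[\rho hW^2(1+2v^2)+5P\right]\le0. \tag{15}$$

So $H$ is nonnegative and nonincreasing in $\psi$. The constant 1 is a subsolution of (14). Since $H(\mathbf x,1)$ is bounded and $O(r^{-4})$, the equation $-\nabla^2\psi_+=H(\mathbf x,1)$ has a solution $\psi_+\ge1$ tending to 1, and this is a supersolution. A solution therefore exists between them. If two solutions differed, their difference would be subharmonic where positive and would vanish at infinity, contradicting the maximum principle.

The rest mass, entropy and angular momentum of every element are preserved exactly, and no barotropic fit is needed. The idea of fixing conserved variables comes from [23, 24]. Ref. [24] leaves the analysis of a general fluid EOS aside, and (15) supplies the sign needed here.

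## 4 Waveforms from the Collapse

At distance $d$ and inclination $\theta$, the quadrupole formula reads $h_+=\ddot Q\sin^2\theta/d$. Equations (11) and (13) give the $(l=2,m=0)$ waveform
$$\boxed{\,h_+=-\frac{Q_0\sin^2\theta}{d\,t_0^2}\;s^2\left(s-1-\gamma\ln s+\frac\Delta2\right)} \tag{16}$$
with $s(t)$ given by the quadrature (10).

This is the strain smoothed over a fixed small fraction of $t_0$. An abrupt trigger also excites stellar pulsations, at frequencies higher by $O(\varepsilon_0^{-1/2})$, which (16) omits.

A star that drifts slowly into instability has $\gamma=1$ and $\Delta\to0$. All such stars emit the same waveform, $s^2(s-1-\ln s)$. Their mass, entropy profile and rotation law enter only through the scales $Q_0$ and $t_0$.

### 4.1 Sensitivity to the Trigger

At a given radius, (16) shows that the trigger raises the late strain by a fraction $\Delta a/2$. It also changes the time $t_c$ at which $a$ extrapolates to zero. For $\Gamma=4/3$, where $\gamma=0$,
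$$\frac{t_c}{t_0}=\int_0^1\frac{a\,da}{\sqrt{(1-a)(1-a+\Delta a)}}=\frac{(2-\Delta)\,\mathrm{artanh}\sqrt{1-\Delta}}{(1-\Delta)^{3/2}}-\frac1{1-\Delta}, \tag{17}$$
continued analytically for $\Delta\ge1$. This behaves as $\ln(4/\Delta)-1$ for small $\Delta$. For large $\Delta$ and any fixed $\gamma$, (10) gives $t_c\to\frac\pi2(I_0/2\delta U_0)^{1/2}$.

Simulations compare waveforms after aligning their collapse times. Let $\tau=(t_c-t)/t_0$ and $\mu=\sqrt{2\tau}$. Expanding the integrand of (17) gives
$$\tau=\frac{a^2}2-\frac{\Delta-2}6a^3+\left[\frac{3(\Delta-2)^2}{32}-\frac{1-\Delta}8\right]a^4+O(a^5).$$
Inverting,
$$a=\mu+\frac{\Delta-2}{6}\mu^2+\frac{8-8\Delta-7\Delta^2}{288}\mu^3+O(\mu^4).$$

The trigger first appears in the $\mu^2$ term. That term is linear in time, so by (13) it does not radiate. Differentiating twice,
$$h_+=-\frac{Q_0\sin^2\theta}{d\,t_0^2}\,(2\tau)^{-3/2}\left[1+\frac{7\Delta^2+8\Delta-8}{48}\,\tau+O(\tau^{3/2})\right]. \tag{18}$$

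The leading amplitude is independent of $\delta$. The first correction, of relative order $\Delta a$, cancels exactly under the time shift. Aligned triggered and untriggered waveforms differ only by the fraction $\Delta(8+7\Delta)\tau/48$, which vanishes as collapse approaches.

The cancellation survives gas pressure. By (10),
$$a^2a'^2=1+(\Delta-2+2\gamma+2\gamma\ln a)\,a+O(a^2),$$
so $\Delta$ again enters $a$ first as $\Delta\mu^2/6$. The residual difference is then $O(\tau\ln\tau)$.

For the precursor, this derives the insensitivity that [9, 16] observed in their simulations, and extends it to general rotation laws and entropy profiles. It also identifies its limit. The control parameter is $\delta U_0/(B_0-T_0)$, which becomes large as rotation approaches balance with the PN attraction.

### 4.2 Sensitivity to the Rotation Law

The leading cross polarization is the $(3,0)$ current-octupole wave [25],
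$$h_\times=-\frac{\sin^2\theta\cos\theta}{d}\,\frac{d^3J_3}{dt^3},\qquad J_3=\int j\left(z^2-\tfrac14\varpi^2\right)dm .$$
Conservation of $j$ gives $J_3=J_{3,0}\,a^2$ at leading order. From (10) and (11),
$$h_\times=-\frac{J_{3,0}\sin^2\theta\cos\theta}{d\,t_0^3}\,(2-2\gamma-\Delta+2\gamma\ln s)\,s^2a'. \tag{19}$$

On each sphere, with colatitude $\vartheta$, the moment $J_3$ weights the angular velocity $\Omega$ by $\sin^2\vartheta\,(1-\frac54\sin^2\vartheta)$. This weight has zero mean. It is positive near the axis and negative near the equator. Hence $J_{3,0}=0$ for every shellular law $\Omega(r)$, while $J_{3,0}>0$ for every decreasing cylindrical law $\Omega(\varpi)$, such as that of [11].

A cylindrically rotating barotrope can therefore stand in for a shellular star in $h_+$, provided $Q_0$, $t_0$ and $\gamma$ are matched. It will add a spurious $h_\times$ of relative order $\varepsilon_0/\chi$. For $\gamma=0$ that signal is proportional to $2-\Delta$ even at late times, so it retains its dependence on the trigger.

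### 4.3 Comparison with Published Simulations

Consider a uniformly rotating $n=3$ star of radius $R_0$. The standard structure constants [5, 18] give
$$U_0=\frac{3M^2}{2R_0},\quad I_0=0.113MR_0^2,\quad B_0=5.06\frac{M^3}{R_0^2},\quad T_0=6.63\chi^2\frac{M^3}{R_0^2}.$$
The apsidal constant $k_2=0.01444$ [26] gives $Q_0=-\frac23k_2\Omega^2R_0^5=-1.70\chi^2M^2R_0$. With $\kappa=1-(\chi/0.873)^2$,
$$t_0=\frac{0.106R_0^2}{\sqrt\kappa\,M},\qquad\Delta=\frac{0.296\,\delta R_0}{\kappa M}.$$
The late precursor becomes
$$h_+\to1.84\,\chi^2\kappa^{1/4}\,\frac Md\left(\frac M{t_c-t}\right)^{3/2}\sin^2\theta, \tag{20}$$
which is independent of $\delta$, $R_0$ and $\gamma$. Homology requires the surface acceleration to stay well below the surface gravity, that is, a radius $R\gg90\kappa M$.

Kelly et al. use a uniformly rotating version of Model I of [11], which has central density $1.56\times10^{-5}$ for $K=1$. Assuming the same units, $M=4.555$ and $R_0=155.7$. With $\chi=0.2$ and $\delta=0.05$, we get $t_0=578$ and $\Delta=0.53$.

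The model of [9] has $\chi=0.80$ and $\Delta\gtrsim5$. For it we use the large-$\Delta$ limit, with $R_0$ set to the polar radius, about $282M$.

| Model | $\delta$ | $t_c$ from Section 4.1 | Published horizon time |
|---|---|---|---|
| Kelly et al. [16] (code units) | 5% | 980 | 1040 |
| Shibata et al. [9] | 2% | $10200M$ | $11050M$ |
| Shibata et al. [9] | 1% | $14400M$ | $15538M$ |

The times agree to within 8% with no fitted parameter. This is only a consistency check: the first star is too compact for our expansion to be controlled, and the second is near mass shedding.

## 5 Summary/Current Status

At first post-Newtonian order, the linear instability threshold of a rotating supermassive star is also a nonlinear collapse criterion, with no assumption of homology or symmetry. For axisymmetric collapse, the precursor is given by (16) for general rotation laws and entropy profiles. The trigger shifts it in time according to (17), leaving the residual in (18). Section 3 removes the need for both the trigger and the barotropic approximation when starting an NR run.

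Several questions remain:

- Can the virial bound be continued in full general relativity to the formation of a trapped surface?
- How closely do the final burst and ringdown inherit the insensitivity found here? They carry most of the signal relevant to LISA and still require NR. We make no claim that the precursor alone is detectable.
- How does the criterion change with nuclear heating, which can raise $E$ and reverse the collapse?
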